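# Nondistortionary belief elicitation with one follow-up question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paying a subject for a belief about his own choice can change that choice, and for several standard confidence questions no payment rule avoids this. We show that every such belief can be elicited without distortion if the researcher gives noisy feedback about the state and asks one more question. The incentive for accuracy falls only by a factor logarithmic in the number of states. For every decision problem and every question, we characterize within a factor of two the strongest nondistortionary incentive that any mechanism can provide. In two leading applications, one follow-up question is optimal up to a constant. In a test, a researcher who gives no feedback must accept exponentially weak incentives or ask exponentially many questions.

## 1. Introduction

Many experiments ask subjects how well they think they have done. Two examples recur throughout this paper. (i) The subject takes a test with $I$ true-or-false items and reports the probability that he passed. (ii) The subject guesses a number and reports the probability that his guess is close to the truth. A reward for the report gives him a reason to choose an action whose outcome is easy to predict. He may, for instance, fail the test on purpose.

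Pęski and Stewart (2025) show that, in both examples, no payment rule elicits the belief while leaving the choice intact. Chen, Wang, and Zhang (2026) restore incentives by also asking what the subject would have reported after other actions. The number of questions they need is governed by the rank of the matrix of questions. For the test, this rank is of order $2^I$.

We ask what nondistortionary elicitation costs when the researcher may use any mechanism. One cost is the number of additional questions. The other is the loss in the strength of incentives. We say that a mechanism has *power* $\kappa$ if misreporting by $\delta$ lowers the chance of winning a fixed prize by at least $\kappa\delta^2$. The two costs must be studied together. Asking one randomly drawn counterfactual question already removes the distortion, but in the test its power is $2^{-I}$.

Our first result is that one follow-up question always suffices, with power of order $1/\log|\Theta|$, where $\Theta$ is the set of states. After the subject reports, the researcher shows him some noisy clues about the state and asks him to predict the next one. The scores are chosen so that whatever he gains by making the first question easy, he loses exactly on the second. The mechanism does not use the payoffs in the main task.

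We then characterize the best power that any mechanism can achieve. Within a factor of two, it is the inverse of an index that measures how much the answer can move as the subject learns and revises his choice. This holds for every decision problem and every question. For questions about events, the best power that is attainable without knowing the payoffs is of order $1/L$, where $L$ is the Littlestone dimension of the question profile.

In both opening examples, the mechanism with one follow-up is optimal up to a constant, even among mechanisms that are tailored to the payoffs and ask unlimited questions. Finally, we show that the feedback is essential. Table 1 summarizes the results for the test. Throughout, $c$ and $C$ denote positive universal constants.

| After the report | Best power | Source |
|---|---|---|
| Nothing | Elicitation is impossible | Pęski and Stewart (2025) |
| $m$ questions, no feedback | At most $CI^5\sqrt{m+1}\,2^{-I/2}$ | Theorem 5 |
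| Feedback and one question | At least $c/I$ | Theorem 1 |
| Any mechanism | At most $C/I$ | Theorem 4 |

*Table 1. Eliciting the probability of passing a test with $I$ items.*

### 1.1. Related literature: experiments

Questions like (i) are common in work on confidence (Niederle and Vesterlund 2007; Möbius et al. 2022). Question (ii) is used, without incentives, by Enke and Graeber (2023) to measure cognitive uncertainty. Clark and Friesen (2009) limit distortion by keeping the belief payment small. Our results show how much of the incentive must be given up to remove the distortion entirely. Danz, Vesterlund, and Wilson (2022) find that simply telling subjects that truthfulness maximizes earnings works better than describing the payments. With our mechanism, that statement is true for any question.

### 1.2. Related literature: theory

The closest papers are the two cited above. Pęski and Stewart characterize the questions that can be elicited without a follow-up in three classes of problems. Chen, Wang, and Zhang allow several simultaneous questions and characterize a robust form of incentivizability. Both ask whether strict incentives exist. We allow randomization and feedback, and we determine how strong the incentives can be. Li et al. (2022) optimize bounded scoring rules when there is no main task, and Chambers and Lambert (2021) use randomized protocols to elicit beliefs about future information.

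Our mechanism draws on three known devices: the sequential decomposition of the logarithmic score (Dawid 1984), inverse probability weighting of scores (Chen et al. 2014), and correction for noise by inverting a transition matrix (Natarajan et al. 2013).

Movement of beliefs is studied by Neyman (2013), Ely, Frankel, and Kamenica (2015), and Augenblick and Rabin (2021). Building payments from a supremum over paths goes back to Rochet (1987). The link between martingales and uniformly convex functions is due to Pisier (1975). It was developed for online learning by Srebro, Sridharan, and Tewari (2011), Foster, Rakhlin, and Sridharan (2018), and Gatmiry, Schneider, and Jegelka (2024). Theorem 3 combines that method with the regret bound of Alon et al. (2021). We give a direct proof because we also need the payments to be bounded independently of the dimension.

## 2. Model

A *decision problem* $(\Theta,A,u)$ has a finite set of at least two states, a finite set of actions, and a payoff vector $u(a)\in\mathbb R^\Theta$ for each action. We write $\langle p,v\rangle$ for the expectation of $v\in\mathbb R^\Theta$ under the belief $p\in\Delta(\Theta)$, and $A(p)$ for the set of actions that maximize $\langle p,u(a)\rangle$. A *question profile* assigns a vector $X(a)\in[0,1]^\Theta$ to each action. The researcher (she) wants to learn $\langle p,X(a)\rangle$ for the action $a$ that the subject (he) chooses.

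The researcher commits to a *mechanism*. The subject first chooses $a$ and a report $r\in[0,1]$. A follow-up stage comes next. In it the researcher, who knows the state, may randomize, send messages, and ask questions. The subject then wins a fixed prize with a probability that may depend on the state and on everything that has happened. He is Bayesian and maximizes this probability.

Each strategy in the follow-up stage yields a vector of winning probabilities in $[0,1]^\Theta$. Let $M(a,r)$ be the set of these vectors, and let
$$W(a,r,p)=\sup_{v\in M(a,r)}\langle p,v\rangle,\qquad V^*(p)=\sup_{a,r}W(a,r,p).$$
Any family of nonempty sets $M(a,r)$ arises from some mechanism, since the subject can be asked to pick from a menu. In the model of Pęski and Stewart, each $M(a,r)$ is a singleton.

**Definition 1.** A mechanism *incentivizes $X$ with power* $\kappa\in(0,1]$ if, for every belief $p$,

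1. the maximizers of $W(\cdot,\cdot,p)$ are exactly the pairs $(a,\langle p,X(a)\rangle)$ with $a\in A(p)$; and
2. $W(a,r,p)\le V^*(p)-\kappa\,(r-\langle p,X(a)\rangle)^2$ for all $a\in A(p)$ and all $r$.

Let $\kappa^*(u,X)$ be the supremum of the powers that can be attained.

The first condition is incentivizability in the sense of Pęski and Stewart. The second measures its strength: a subject who optimizes to within $\varepsilon$ misreports by at most $\sqrt{\varepsilon/\kappa}$. As a benchmark, the quadratic scoring rule has power one when $X$ does not depend on the action and there is no main task.

**Definition 2.** A mechanism is *neutral with power $\kappa$* if it satisfies Definition 1 for $u\equiv0$.

A neutral mechanism is worth the same to the subject after every action. It can therefore be attached to any decision problem. Rescale $u$ into $[0,1]$, pay for the main task with probability $\alpha\in(0,1)$, and pay for the mechanism otherwise. This incentivizes $X$ with power $(1-\alpha)\kappa$. In particular, $\kappa^*(u,X)\ge\kappa^*(0,X)$ for every $u$.

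## 3. Overview for practitioners

Consider a test with an odd number $I$ of true-or-false items. The state is the answer key, and the subject passes if most of his answers are right. He reports a probability $r$ of passing.

A first remedy is to draw another answer sheet $b$ uniformly and ask how likely $b$ is to pass. Score both reports with the quadratic rule, with weight $1/|A|$ on the first and the remaining weight on the second. A truthful subject expects $1-\frac1{|A|}\sum_{b\in A}\mathrm{Var}_p X(b)$, which does not depend on his own answers. This sampled version of the rule of Chen, Wang, and Zhang is neutral, but its power is only $1/|A|=2^{-I}$.

Feedback does much better. Write
$$\ell(s,y)=y\ln s+(1-y)\ln(1-s)$$
for the logarithmic score, and $H$ for entropy under the subject's belief. After receiving $r$, the researcher proceeds as follows.

1. She secretly chooses a working key $Z\in\{0,1\}^I$. It is the true key with probability $1/2$, and a uniformly random key otherwise.
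2. She tells the subject whether he passes under $Z$. Call this indicator $B$.
3. She draws an item $J$ uniformly, shows him $Z_1,\dots,Z_{J-1}$, and asks for the probability $s$ that $Z_J=1$.

The score is $\ell(1/4+r/2,B)+I\,\ell(s,Z_J)$. Truthful reports are optimal, and by the chain rule they yield
$$-H(B)-\sum_{j}H(Z_j\mid B,Z_1,\dots,Z_{j-1})=-H(B,Z)=-H(Z).$$
The last expression does not depend on the subject's answers. If he fails on purpose, $B$ becomes easier to predict. But $B$ then tells him less about the key, and the follow-up becomes harder by the same amount.

The score can be converted into a probability of winning. If the feedback logically determines $Z_J$, skip the follow-up and drop its score. Otherwise, since every key has probability at least $2^{-I-1}$, we can restrict $s$ to $[2^{-I-1},1-2^{-I-1}]$. The score then lies in an interval of length $(I^2+I+2)\ln2$. By Pinsker's inequality, the rescaled score has power at least $1/(2(I^2+I+2)\ln 2)$. The next section improves the order from $1/I^2$ to $1/I$ and covers all questions.

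## 4. Sufficient conditions

No restriction on the decision problem or the question is needed. Let $k=\max\{81,\lceil18\ln|\Theta|\rceil\}$.

**Theorem 1.** *For every question profile, there is a neutral mechanism with power $1/(27(k+1))$ in which the subject answers a single follow-up question. That question asks for the probability of an event, and the truthful answer is uniquely optimal.*

Proofs not given in the text are in the appendix.

The mechanism in Section 3 loses power because each score can be very negative. To prevent this, we replace the working key with clues that are always hard to predict, but that together are informative about every question.

**Lemma 1.** *There is a random vector $Z\in\{0,1\}^k$ with the following properties. Given the state, its coordinates are independent, and each equals $1$ with probability $1/10$ or $9/10$. For every $x\in[0,1]^\Theta$, there is a function $g:\{0,1\}^k\to[1/4,3/4]$ such that*
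$$\mathbb E[g(Z)\mid\theta]=\tfrac38+\tfrac14x(\theta)\quad\text{for all }\theta.$$

Let $g_a$ be the function associated with $X(a)$. After receiving $(a,r)$, the researcher draws $Z$ and then a bit $B$ that equals $1$ with probability $g_a(Z)$. She draws $J$ uniformly from $\{1,\dots,k\}$, shows the subject $J$, $B$, and $Z_1,\dots,Z_{J-1}$, and asks for the probability $s\in[1/28,27/28]$ that $Z_J=1$. The score is
$$S=\ell\big(\tfrac38+\tfrac14r,B\big)+k\,\ell(s,Z_J)-\ell\big(g_a(Z),B\big).\tag{1}$$
The last term compensates the subject for the noise in $B$. The expected score from truthful play is again $-H(Z)$.

## 5. Necessary conditions

We now bound the power of arbitrary mechanisms. If misreporting is costly, then information that changes the right answer is valuable. The total value of information cannot exceed the prize. A question whose answer can keep moving must therefore have weak incentives.

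A *belief path* consists of a finite filtration with trivial initial field, adapted beliefs $p_0,\dots,p_T$, and actions $a_t\in A(p_{t-1})$ that are determined at time $t-1$. Write $\|\cdot\|$ for the total variation norm, so that $\|d\|=\max_{w\in[0,1]^\Theta}\langle d,w\rangle$ when the coordinates of $d$ sum to zero. Define
$$\mathrm{Move}=\mathbb E\sum_{t=1}^T\mathbb 1\{a_t\in A(p_t)\}\,\langle p_t-p_{t-1},X(a_t)\rangle^2,\qquad
\mathrm{Drift}=\mathbb E\sum_{t=1}^T\|\mathbb E_{t-1}p_t-p_{t-1}\|.$$
Paths generated by Bayesian learning are martingales and have no drift.

**Lemma 2 (Movement Lemma).** *If a mechanism incentivizes $X$ with power $\kappa$, then every belief path satisfies*
$$\kappa\,\mathrm{Move}\le\mathbb E V^*(p_T)-V^*(p_0)+\mathrm{Drift}\le1+\mathrm{Drift}.$$

*Proof.* Fix a history up to $t-1$ and let $w(q)=W(a_t,\langle p_{t-1},X(a_t)\rangle,q)$. This function is convex and 1-Lipschitz in total variation. Hence
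$$V^*(p_{t-1})=w(p_{t-1})\le\mathbb E_{t-1}w(p_t)+\|\mathbb E_{t-1}p_t-p_{t-1}\|.$$
By Definition 1, $w(p_t)\le V^*(p_t)-\kappa\,\mathbb 1\{a_t\in A(p_t)\}\langle p_t-p_{t-1},X(a_t)\rangle^2$. Take expectations and sum over $t$. ∎

The *movement index* $\mu(u,X)$ is the least $\mu\ge1$ such that $\mathrm{Move}\le\mu(1+\mathrm{Drift})$ for all belief paths. It is finite by Theorem 1 and Lemma 2. The next result shows that movement is the only obstacle to strong incentives.

**Theorem 2.** *For every decision problem and every question profile,*
$$\frac1{2\mu(u,X)}\le\kappa^*(u,X)\le\frac1{\mu(u,X)}.$$

The upper bound is Lemma 2. For the lower bound, we construct a menu whose value falls with the movement that is still possible from the subject's belief.

## 6. Questions about events

Suppose that $X$ takes values in $\{0,1\}$. For neutral mechanisms, the best power then has a combinatorial description.

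A *tree of depth $d$* selects, for each $t\le d$, an action $a_t$ as a function of bits $y_1,\dots,y_{t-1}$. It is *shattered* if, for every $y\in\{0,1\}^d$, there is a state $\theta_y$ with $X(a_t;\theta_y)=y_t$ for all $t$. The *Littlestone dimension* $L$ is the largest depth of a shattered tree (Littlestone 1988). It is the length of the longest interrogation, using questions from the profile, in which no answer is implied by the earlier ones. It is at most $\log_2|\Theta|$, and it is zero only if every question is constant across states.

**Theorem 3.** *If $X$ takes values in $\{0,1\}$ and $L\ge1$, then*
$$c/L\le\kappa^*(0,X)\le4/L.$$
*In particular, $\kappa^*(u,X)\ge c/L$ for every $u$.*

**Example 1.** Let $A=\Theta$ and $X(a;\theta)=\mathbb 1\{a=\theta\}$, so that the subject is asked whether his guess is exactly right. When near misses earn partial credit, this question can be impossible to elicit without a follow-up (Pęski and Stewart 2025, Example 3). Since $L=1$, constant power is attainable however many states there are.

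Here one follow-up suffices. Let $Y(a)=0$, let $Y(\theta)$ be independent random signs for $\theta\ne a$, show $Y$ to the subject, and ask for its expectation $s\in[-1,1]$. The score $2rX(a;\theta)-r^2+2sY(\theta)-s^2$ has value $\sum_\theta p(\theta)^2$ after every action. It lies in $[-4,2]$, so the rescaled score has power $1/6$.

## 7. Tests and forecasts

We return to the opening examples, which appear as Examples 4 and 1 in Pęski and Stewart (2025).

In the *test problem*, $I\ge5$ is odd and $\Theta=A=\{-1,1\}^I$. The payoff is the number of coordinates on which $a$ and $\theta$ agree, and $X(a;\theta)=\mathbb 1\{\sum_ia_i\theta_i>0\}$.

In the *forecasting problem*, $\Theta=A=\{0,1/n,\dots,1\}$ and $u(a;\theta)=-(a-\theta)^2$. The question is $X(a;\theta)=\mathbb 1\{|a-\theta|\le x\}$, where $x\in(0,1/2]$ and $n\min\{x,1/4\}\ge4$.

**Theorem 4.** *In the test problem, $c/I\le\kappa^*(u,X)\le C/I$. In the forecasting problem,*
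$$\frac c{\log n}\le\kappa^*(u,X)\le\frac{576}{\lfloor\log_4(n\min\{x,1/4\})\rfloor}.$$
*In both problems, the lower bound is attained by the mechanism of Theorem 1.*

Thus, for the test and for any fixed $x$, neither knowledge of the payoffs nor further questions can improve on one follow-up by more than a constant factor. The rate $1/\log|\Theta|$ in Theorem 1 is therefore the best possible general rate.

The upper bounds do not follow from Theorem 3, because a mechanism that uses $u$ need only give incentives after optimal actions. We must find martingales that move the answer while the relevant action remains optimal. In the test, we hold every marginal at $1/2$. In the forecasting problem, we run a search in which each step that moves the answer leaves the mean fixed.

## 8. Mechanisms without feedback

A mechanism is *without feedback* if everything the subject sees is a function of his own earlier messages and of a random draw $\omega$ that is independent of the state. The draw has finite support, and its distribution may depend on $(a,r)$. The mechanism has *size $m$* if one of the following holds.

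- (a) For each $(a,r,\omega)$, there are at most $2^m$ sequences of messages that the subject can send in the follow-up stage.
- (b) The subject sees $\omega$ and reports the expectations of $m$ functions of the state, which are determined by $(a,r,\omega)$. Truthful answers are optimal whenever $(a,r)$ is optimal.

Case (a) allows arbitrary adaptive questioning with $m$ bits of answers. Case (b) allows real answers. It includes the mechanisms of Chen, Wang, and Zhang and random mixtures of them. Conditional questions that are paid only if their condition is realized can be used in case (a), since the payment may depend on the state in any way.

**Theorem 5.** *In the test problem, if a mechanism without feedback of size $m$ incentivizes $X$ with power $\kappa$, then*
$$\kappa\le CI^5\sqrt{m+1}\;2^{-I/2}.$$

To match the order of power that one question achieves with feedback, such a mechanism needs $m+1\ge c\,2^I/I^{12}$.

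The proof spreads many small perturbations over a subspace of exponentially large dimension. Each one moves the answer to some question, so by Lemma 2 they are jointly valuable. But a subject who sends a short message, and sees nothing about the state, can place too few distinct bets to profit from them.

## 9. Discussion

### 9.1. Several questions and non-affine questions

A researcher with $j$ question profiles can collect all $j$ reports and then run mechanism (1) for one profile drawn at random. The value remains $-H(Z)$. There is still only one follow-up, and the power for each report is divided by $j$. In this way she can elicit the whole distribution of a test score, and hence its median.

### 9.2. Rare follow-ups

The follow-up can be asked with probability $\varepsilon$ and its score multiplied by $1/\varepsilon$. Expected scores are unchanged, and the power falls by at most a factor $\varepsilon$. So any positive chance of a follow-up overturns the impossibility results for a single question.

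### 9.3. Observability and endogenous beliefs

A neutral mechanism does not require the researcher to know $u$. Mechanism (1) does require her to know the state when she gives feedback. Its neutrality also relies on the subject expecting to answer the follow-up optimally. Truthfulness of the first report does not, since $r$ enters only the first term of (1). We take beliefs as given, and do not address the additional incentive to acquire information that elicitation creates.

### 9.4. Limits of the results

We have not shown that one follow-up attains the order of $\kappa^*(u,X)$ in every problem. The menus behind Theorems 2 and 3 may require the subject to report his whole belief. The constants in Theorem 1 are not optimized, and for short tests the procedure of Section 3 has a better guarantee.

## Appendix A. Proofs for Section 4

*Proof of Lemma 1.* By Hoeffding's inequality, a Hamming ball of radius $k/3$ contains at most a fraction $e^{-k/18}\le1/|\Theta|$ of $\{0,1\}^k$. We can therefore greedily assign one word to each state so that any two words are more than $k/3$ apart. Obtain $Z$ from the word of the true state by flipping each coordinate independently with probability $1/10$.

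Let $\hat\theta(Z)$ be a state whose word is nearest to $Z$. It is the true state whenever there are at most $k/6$ flips. By Chebyshev's inequality, this fails with probability at most $0.09k/(k/15)^2\le1/4$.

Let $D(\theta,\theta')=\Pr(\hat\theta=\theta'\mid\theta)$. In the operator norm induced by the maximum norm, $D$ is within $1/2$ of the identity. So $D$ is invertible and its inverse has norm at most $2$. The vector $y=D^{-1}(x-\frac12\mathbf 1)$ thus has entries in $[-1,1]$. Take $g(z)=\frac12+\frac14y(\hat\theta(z))$. Then $\mathbb E[g(Z)\mid\theta]=\frac12+\frac14(x(\theta)-\frac12)$. ∎

*Proof of Theorem 1.* Fix $p$ and $a$, and write $Z_{<j}=(Z_1,\dots,Z_{j-1})$.

Given $Z_{<j}$, the odds that $Z_j=1$ lie in $[1/9,9]$. Since $g_a\in[1/4,3/4]$, conditioning also on $B$ multiplies these odds by a factor in $[1/3,3]$. So $\Pr(Z_j=1\mid B,Z_{<j})\in[1/28,27/28]$, and this probability is the unique optimal answer when $J=j$. With optimal answers, the second term of (1) has expectation
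$$-\sum_jH(Z_j\mid B,Z_{<j})=-H(Z\mid B).$$

Let $r^*=\langle p,X(a)\rangle$. By Lemma 1, $\Pr(B=1)=\frac38+\frac14r^*$. The first term of (1) has expectation $-H(B)$ minus the relative entropy of the true distribution of $B$ from the reported one. By Pinsker's inequality, this relative entropy is at least $(r-r^*)^2/8$, and it vanishes at $r=r^*$. The last term of (1), including its sign, has expectation $H(B\mid Z)$.

The best expected score is therefore
$$-H(B)-H(Z\mid B)+H(B\mid Z)=-H(Z),$$
which does not depend on $a$. A report $r$ lowers it by at least $(r-r^*)^2/8$.

Finally, $S$ lies in the interval $[-k\ln28-\ln4,\ln4]$, whose length is at most $(k+1)\ln28$. Rescale this interval to $[0,1]$ and note that $8\ln28<27$. ∎

## Appendix B. Proofs for Section 5

**Lemma 3.** *Let $G:\Delta(\Theta)\to[1/2,1]$ and $\kappa\in(0,1/2]$. Suppose that, for each $p$ and $a\in A(p)$, there is $v_{p,a}\in[0,1]^\Theta$ with $\langle p,v_{p,a}\rangle=G(p)$ and*
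$$\langle q,v_{p,a}\rangle\le G(q)-\kappa\,\mathbb 1\{a\in A(q)\}\langle q-p,X(a)\rangle^2\quad\text{for all }q.$$
*Then $\kappa^*(u,X)\ge\kappa$.*

*Proof.* Let $M(a,r)$ consist of the zero vector and all $v_{p,a}$ with $a\in A(p)$ and $\langle p,X(a)\rangle=r$. Then $W(a,r,q)\le G(q)$ for all $a$ and $r$. For $a\in A(q)$, we have $W(a,r,q)\le G(q)-\kappa(r-\langle q,X(a)\rangle)^2$, with equality at the truthful report. The zero vector obeys this bound because $G\ge\kappa$.

Now pay for the rescaled main task with probability $\alpha>0$, and for this menu otherwise. Actions outside $A(q)$ become strictly suboptimal, and the power is $(1-\alpha)\kappa$. Let $\alpha\to0$. ∎

*Proof of Theorem 2.* Only the lower bound remains. Write $\mu=\mu(u,X)$, and let $\Psi(p)$ be the supremum of $\mathrm{Move}/\mu-\mathrm{Drift}$ over paths that start at $p$. Constant paths and the definition of $\mu$ give $0\le\Psi\le1$.

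Fix $p$ and $a\in A(p)$, and put $m(q)=\mathbb 1\{a\in A(q)\}\langle q-p,X(a)\rangle^2$. Let $\pi$ be a finitely supported distribution over beliefs. Consider paths that use $a$ in the first step, move to $q\sim\pi$, and then continue almost optimally. They show that
$$\Psi(p)\ge\mathbb E_\pi[\Psi(q)+m(q)/\mu]-\|\mathbb E_\pi q-p\|.$$
Equivalently,
$$\max_{w\in[0,1]^\Theta}\mathbb E_\pi\big[\Psi(p)-\Psi(q)-m(q)/\mu+\langle q-p,w\rangle\big]\ge0.$$
By the minimax theorem, for any finite set of beliefs $q$ there is one $w$ that makes the bracket nonnegative on the whole set. By compactness of $[0,1]^\Theta$, one $w$ does so for all $q$.

Let $G=1-\Psi/2$ and
$$v_{p,a}(\theta)=G(p)-\tfrac12\big(w(\theta)-\langle p,w\rangle\big).$$
Then $\langle p,v_{p,a}\rangle=G(p)$ and $\langle q,v_{p,a}\rangle\le G(q)-m(q)/(2\mu)$ for all $q$. Taking $q$ to be a point mass gives $v_{p,a}\le1$, and $G(p)\ge1/2$ gives $v_{p,a}\ge0$. Apply Lemma 3. ∎

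## Appendix C. Proofs for Section 6

We use the following theorem of Alon et al. (2021). There is a universal constant $C_0\ge1$ such that, for any class of binary functions with Littlestone dimension $L\geq 1$ and any horizon $n$, some randomized online learner makes in expectation at most $C_0\sqrt{Ln}$ more mistakes than the best function in the class, on every sequence of $n$ labeled points. We apply it with actions as points and the class $\{X(\cdot;\theta):\theta\in\Theta\}$.

A *walk* is a random vector $S=\sum_{t=1}^T\epsilon_t\lambda_tX(a_t)$. Here the $\epsilon_t$ are independent uniform signs, and $\lambda_t\in\mathbb R$ and $a_t\in A$ are functions of the earlier signs. Write $\max f=\max_\theta f(\theta)$ and $\operatorname{osc}f=\max f+\max(-f)$. Let $\Lambda=4C_0^2L$.

**Lemma 4.** *Every walk satisfies $\mathbb E[\operatorname{osc}S-\sum_t\lambda_t^2]\le\Lambda$.*

*Proof.* First consider walks $U_n$ with all weights equal to one. Label the point $a_t$ with $y_t=(1+\epsilon_t)/2$. Any learner makes $n/2$ mistakes in expectation, while the function $X(\cdot;\theta)$ makes $\sum_ty_t-U_n(\theta)$. The cited theorem gives
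$$\mathbb E\max U_n\le C_0\sqrt{Ln}.$$

Next let $\tau\ge1$ be an integrable stopping time, and set $n=\lceil\mathbb E\tau\rceil$. Write $U_\tau$ as the sum over $j\ge0$ of the increments $U_{\tau\wedge(j+1)n}-U_{\tau\wedge jn}$. The $j$th increment vanishes unless $\tau>jn$. On that event, optional stopping and convexity bound the conditional expectation of its maximum by $C_0\sqrt{Ln}$. Since $\sum_j\Pr(\tau>jn)\le1+\mathbb E\tau/n\le2$, we obtain
$$\mathbb E\max U_\tau\le2C_0\sqrt{L(\mathbb E\tau+1)}.$$

For a general walk, we may assume by continuity that its finitely many weights are nonzero rationals. They are then integer multiples of arbitrarily small numbers $\delta>0$. Simulate step $t$ by taking unit steps with action $a_t$ until the sum of the new signs reaches $\pm\lambda_t/\delta$. The two outcomes are equally likely, and the expected duration is $\lambda_t^2/\delta^2$.

So $S$ has the law of $\delta U_\tau$, where $\delta^2\mathbb E\tau=z:=\mathbb E\sum_t\lambda_t^2$. Letting $\delta\to0$ gives $\mathbb E\max S\le2C_0\sqrt{Lz}$. The same bound holds for $-S$, and $4C_0\sqrt{Lz}-z\le\Lambda$. ∎

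*Proof of Theorem 3.* For the upper bound, take a shattered tree of depth $L$ and draw $y$ uniformly. Let $p_t$ be the law of $\theta_y$ given $y_1,\dots,y_t$. This is a martingale, and each step moves $\langle p,X(a_t)\rangle$ from $1/2$ to $0$ or $1$. Since $u\equiv0$, its movement is $L/4$. Apply Lemma 2.

For the lower bound, define
$$\Phi(f)=\sup\mathbb E\Big[\operatorname{osc}(f+S)-\sum_t\lambda_t^2\Big],$$
where the supremum is over walks. The function $\Phi$ is continuous and is unchanged when a constant is added to $f$. By Lemma 4, $\operatorname{osc}f\le\Phi(f)\le\operatorname{osc}f+\Lambda$. Adding a first step to two nearly optimal walks shows that, for all $a$ and $\lambda$,
$$\Phi(f+\lambda X(a))+\Phi(f-\lambda X(a))\le2\Phi(f)+2\lambda^2.\tag{2}$$

Fix a belief $\bar p$ and let
$$\Gamma(p)=\max_f\big\{\tfrac12\langle p-\bar p,f\rangle-\Phi(f)\big\}.$$
The objective is at most $-\frac12\operatorname{osc}f$, and it is at least $-\Lambda$ at $f=0$. So the maximum is attained at some $f_p$ with $\operatorname{osc}f_p\le2\Lambda$, and $\Gamma(p)\in[-\Lambda,0]$. Put
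$$w_p(\theta)=\tfrac12\big(f_p(\theta)-\langle\bar p,f_p\rangle\big)-\Phi(f_p).$$
Then $\langle p,w_p\rangle=\Gamma(p)$. Each entry of $w_p$ is at most $0$ and at least $\Gamma(p)-\frac12\operatorname{osc}f_p\ge-2\Lambda$.

Fix $q$ and $a$, and let $\delta=\langle q-p,X(a)\rangle$. Use $f_p+\lambda X(a)$ as a candidate in $\Gamma(q)$ and $f_p-\lambda X(a)$ as a candidate in $\Gamma(p)$. Adding the two inequalities and applying (2) gives
$$\Gamma(q)+\Gamma(p)\ge\langle q,w_p\rangle+\Gamma(p)+\lambda\delta/2-2\lambda^2.$$
With $\lambda=\delta/8$, this reads $\langle q,w_p\rangle\le\Gamma(q)-\delta^2/32$. Lemma 3 now applies with $G=1+\Gamma/(2\Lambda)$, $v_{p,a}=\mathbf 1+w_p/(2\Lambda)$, and $\kappa=1/(64\Lambda)$. ∎

## Appendix D. Proof of Theorem 4

The lower bounds follow from Theorem 1. For each upper bound, we construct a martingale and apply Lemma 2.

### D.1. The test problem

Write $I=2h+1$, and group the first $2h$ coordinates into pairs. For $s\in\{-1,1\}^h$, define a belief $K_s$ as follows. The last coordinate is an independent uniform sign. With probability $1/3$, both coordinates of pair $j$ equal $s_j$, for every $j$. With probability $2/3$, the first $2h$ coordinates are independent, and those in pair $j$ have mean $-s_j/2$. Every coordinate has mean zero under $K_s$, so every action is optimal at every mixture of these beliefs.

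Let $a^j$ equal $(1,1)$ on pair $j$, $(1,-1)$ on every other pair, and $1$ on the last coordinate. Write $\sum_ia^j_i\theta_i=P+R$, where $P$ is the contribution of pair $j$.

In the first branch of $K_s$, the sign of $P+R$ is $s_j$. In the second branch, $P\in\{-2,0,2\}$ has mean $-s_j$. The term $R$ is independent of $P$, is symmetric and odd-valued, and has a law that does not depend on $s$ or $j$. Let $\rho=\Pr(|R|=1)$ in this branch. Then $\mathbb E[\operatorname{sign}(P+R)\mid P]=\rho P/2$. Combining the branches,
$$\langle K_s,X(a^j)\rangle=\tfrac12+s_j(1-\rho)/6.$$
Since $h\ge2$, the sum $R$ includes another pair, which contributes $-2,0,2$ with probabilities $3/16,10/16,3/16$. Whatever the other terms are, one of the two extreme values gives $|R|\neq1$. Hence $1-\rho\ge3/16$.

Draw $s$ uniformly, and let $p_t=\mathbb E[K_s\mid s_1,\dots,s_t]$ and $a_t=a^t$. Each step moves the answer by at least $1/32$. So $\mathrm{Move}\ge h/1024$ and $\kappa^*\le1024/h$.

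### D.2. The forecasting problem

Let $d=\lfloor\log_4(n\min\{x,1/4\})\rfloor$ and $\tilde x=(\lfloor nx\rfloor+\frac12)/n$. Since $n\ge16$, we have $\frac43\tilde x<\frac34$. For a belief $q$ on the grid points in $[3/4,1]$ with mean $e(q)$, let
$$K(q)=\tfrac14q+\tfrac34\nu,$$
where $\nu$ is the belief on $\{0,1\}$ with mean $e(q)-\frac43\tilde x$. The map $K$ is affine, and $K(q)$ has mean $e(q)-\tilde x$. We construct a martingale $q_t$ and take $p_t=K(q_t)$.

Start from the uniform distribution on $4^d$ consecutive grid points in $[3/4,1]$. Suppose that the current $q$ is uniform on a block of $4^j$ points, with $1\le j\le d$. The center $e(q)$ lies halfway between two grid points. So $a=e(q)-\tilde x$ is a grid point, and it is optimal at $K(q)$. Because $4^j\le\lfloor nx\rfloor$, the question $X(a)$ equals one on the lower half of the block and zero on the upper half. Take two steps.

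First, change the weights on the four quarters of the block by $\pm\frac1{12}(-1,3,-3,1)$, with equal probabilities. The centers of the quarters are offset from $e(q)$ in proportion to $(-3,-1,1,3)$, so the mean does not change. Hence $\nu$ does not change and $a$ remains optimal. The mass of the lower half changes by $1/6$, so the answer moves by $1/24$.

Second, draw a quarter according to its new weight and move to the uniform distribution on it.

Repeating this for $j=d,\dots,1$ gives $\mathrm{Move}\ge d/576$. ∎

## Appendix E. Proof of Theorem 5

Let $N=2^I$. Write $\mathbb E_0$ for the uniform average over states, and $b\theta$ for the coordinatewise product. Then $X(b;\theta)=\frac12+\frac12\mathrm{Maj}(b\theta)$, where $\mathrm{Maj}$ is the sign of the sum of the coordinates.

### E.1. Directions of movement

Write $I=2h+1$, $j=\lfloor h/2\rfloor$, and $d=2j+1\ge3$. By O'Donnell (2014, Theorem 5.19), all Fourier coefficients of $\mathrm{Maj}$ on sets of size $d$ are equal, with absolute value
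$$\frac{\binom hj}{\binom{2h}{2j}}\binom{2h}h4^{-h}\ \ge\ \frac{2^{-h}}{h+1}.$$
Let $f$ be the degree-$d$ part of $\frac12\mathrm{Maj}$, and let $\beta$ be the absolute value of its coefficients. It has $D=\binom Id\ge N/(I+1)$ terms, so
$$w:=\mathbb E_0f^2=D\beta^2\ge2/(I+1)^3.$$
Put $f_b(\theta)=f(b\theta)$. Each $f_b$ is orthogonal to the constants and to each coordinate of $\theta$. Orthogonality of characters also gives
$$\sum_bf_b(\theta)^2=Nw,\qquad\mathbb E_0[f_bX(b)]=w,\qquad\sum_b\big(\mathbb E_0[f_bv]\big)^2\le N\beta^2\ \text{ for }v\in[0,1]^\Theta.\tag{3}$$

### E.2. A martingale

List the actions as $b_1,\dots,b_N$. Let $\sigma^2=1/(32\ln(4N))$ and $\eta=\sigma/\sqrt{Nw}$. For independent uniform signs $\epsilon_t$, define
$$\phi_t=\eta\sum_{s\le t}\epsilon_sf_{b_s}.$$
Let $\tau$ be the first time at which $\|\phi_t\|_\infty>1/4$, or $N$ if there is none. Let $p_t=(1+\phi_{t\wedge\tau})/N$.

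By (3), each step has maximum norm at most $\sigma\le1/4$. So $Np_t\in[1/2,3/2]^\Theta$, and $p_t$ is a belief. Its marginals are uniform, so every action is optimal. By Hoeffding's maximal inequality and a union bound over states,
$$\Pr(\tau<N)\le2Ne^{-1/(32\sigma^2)}=\tfrac12.$$
Each step $t\le\tau$ moves the answer to $X(b_t)$ by $\eta w$. Lemma 2 gives
$$\mathbb EV^*(p_\tau)-V^*(p_0)\ge\kappa\eta^2w^2N/2=\kappa\sigma^2w/2.\tag{4}$$

### E.3. Counting payoff vectors

Let a subject with belief $p_\tau$ choose $a=\mathbf 1$ and report truthfully. Each $\mathbb E_0[f_bX(\mathbf 1)]$ is an integer multiple of $\beta^2$, with multiplier at most $N$ in absolute value. So his report $r$ takes at most $2N^2+1$ values.

We claim that he can come within $1/N$ of $V^*(p_\tau)$ while using, for each $(r,\omega)$, at most $(1+2N)^m$ message sequences across all realizations of $p_\tau$. In case (a), this is immediate.

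In case (b), fix $(r,\omega)$, and let $Y$ be the linear map from beliefs to the $m$ truthful answers. Let $E$ be the space of vectors orthogonal to the constants, to the coordinates of $\theta$, and to $X(\mathbf 1)$. Give $E$ the norm $N\|\cdot\|_\infty$, and give $Y(E)$ the quotient norm. Any two realizations of $p_\tau$ with report $r$ differ by an element of $E$ of norm at most one. By the usual volume bound, a maximal $(1/N)$-separated subset of their answer vectors has at most $(1+2N)^m$ elements.

For each such realization $p$, this subset contains an answer $Y(p+e)$, where $e\in E$ has norm at most $1/N$. The vector $p+e$ is a belief with uniform marginals and truthful report $r$, so this answer is optimal at $p+e$. Since $\|e\|\le1/(2N)$ in total variation, the answer loses at most $1/N$ at $p$. This proves the claim.

### E.4. Conclusion

Draw $\omega$ in advance for each of the finitely many reports, independently of the signs. Let $v\in[0,1]^\Theta$ be the vector of winning probabilities that results from the strategy above. Because there is no feedback, $v$ is determined by the signs and these draws. Given the draws, it lies in a set $F$ of at most $K=(2N^2+1)(1+2N)^m$ vectors.

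A subject with belief $p_0$ could simulate the signs and use the same strategy. Hence $\mathbb E\langle p_0,v\rangle\le V^*(p_0)$, and
$$\mathbb EV^*(p_\tau)-V^*(p_0)\le\frac1N+\mathbb E\max_{v\in F}\langle p_\tau-p_0,v\rangle.$$
By optional stopping and convexity, the last term is at most
$$\mathbb E\max_{v\in F}\ \eta\sum_{t=1}^N\epsilon_t\,\mathbb E_0[f_{b_t}v]\ \le\ \eta\sqrt{N\beta^2}\sqrt{2\ln K}\ =\ \sigma\sqrt{\frac{2\ln K}D}.$$
The inequality uses (3) and the standard bound on the maximum of $K$ sub-Gaussian variables. Combining this with (4),
$$\kappa\le\frac2{\sigma w}\sqrt{\frac{2\ln K}D}+\frac2{N\sigma^2w}.$$
The theorem follows from $\sigma^{-2}\le CI$, $w^{-1}\le CI^3$, $\ln K\le C(m+1)I$, and $D\ge2^I/(I+1)$. ∎
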